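\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\newtheorem{dfn}[lem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\SA}{\mathcal{Z}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bY}{\overline{\mathcal{Y}}}
\newcommand{\hY}{\widehat{\mathcal{Y}}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
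\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\hh}{\mathtt{h}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}

\begin{document}

\title[Structure algebras of Coxeter groups]{Structure algebras of Coxeter groups, Hopf algebroids and virtual Chow rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F43, 14M15, 16T05, 20F55, 20G44}
\keywords{structure algebra, Hopf algebroid, Kac--Moody group, non-crystallographic root system}

\begin{abstract}
We prove that the structure algebras of the truncated Bruhat moment graphs of any Coxeter group form a filtered Hopf algebroid if and only if the labels of distinct reflections are coprime. This extends a theorem of Lanini, Xiong and Zainoulline from finite root systems to all Kac--Moody root systems and all Coxeter groups, removes its two assumptions on torsion, and shows that its remaining assumption is necessary. We also construct, over every coefficient ring, a free Hopf algebroid which replaces the structure algebra when that assumption fails, and we relate its coproduct to the multiplication in a Kac--Moody group. Finally, we determine the integral virtual Chow rings of $H_3$, $H_4$ and all $I_2(m)$ as Hopf algebras. The one of $H_4$ is not cocommutative.
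\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The multiplication of a split semi-simple group $G$ makes its Chow ring, and more generally its oriented cohomology $\hh(G)$, a Hopf algebra. This structure underlies the computation of the Chow ring modulo a prime by Kac \cite{Ka85}. The ring $\hh(G)$ is a quotient of the equivariant cohomology $\hh_T(G/B)$, and the latter has a combinatorial model: the structure algebra $\SA$ of the Bruhat moment graph. Its elements are tuples $(z_w)_{w\in W}$ in $S=\hh_T(pt)$ such that $z_{tw}-z_w$ is divisible by a label $x_t$ for every reflection $t$. This definition makes sense for any Coxeter group $W$.

Lanini, Xiong and Zainoulline \cite[\S6]{LXZ} proved that the structure algebra of a finite real root system is a Hopf algebroid, so that its double quotient $\widehat\SA$ is a Hopf algebra. They assume that the torsion index is regular in the coefficient ring $R$, that $R$ has no $2$-torsion, and that
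\begin{equation}\tag{$*$}
x_t\mid x_{t'}f\ \Longrightarrow\ x_t\mid f\qquad\text{for all reflections }t\ne t'\text{ and all }f\in S.
\end{equation}
Their proof uses the class of a point and the surjectivity of the Borel map after inverting the torsion index. Neither is available for infinite $W$, and they ask whether their results extend to Kac--Moody root systems and groups. They also compute $\widehat\SA$, the virtual Chow ring, for the dihedral systems $I_2(p)$ with $p$ an odd prime.

For infinite $W$ most earlier work concerns the dual object. The nil-Hecke and $0$-Hecke rings of Kostant--Kumar \cite{KK86,KK90} were extended to general formal group laws in \cite{CZZ1,CZZ2} for finite root systems, and in \cite{CZZ3} for Kac--Moody ones; see \cite{Ga19} for finite real reflection groups. Wojciechowski \cite{Wo24} showed that the nil-Hecke algebra of a Coxeter system over $\mathbb{R}$ is a cocommutative Hopf algebroid without an antipode. The moment graph description of the generalized cohomology of Kac--Moody flag varieties, under a coprimality assumption, is due to Harada--Henriques--Holm \cite{HHH}.

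Our main result (Theorem~\ref{thm:main}) applies to every Coxeter group of finite rank and to every commutative ring on which it acts by reflections with regular labels (Definition~\ref{dfn:refl}). Let $\SA_n$ be the structure algebra of the elements of length at most $n$. We show that
\begin{quote}
\emph{the group law of $W$ makes the tower $(\SA_n)_n$ a filtered Hopf algebroid if and only if $(*)$ holds.}
\end{quote}
For finite $W$ this is the theorem of \cite{LXZ} without the torsion assumptions, together with its converse. For instance, it covers mod $p$ Morava $K$-theory of every Kac--Moody root datum, and it shows that the integral structure algebra of $Sp_4$ is not a Hopf algebroid. For formal group rings over a Noetherian ring the same criterion holds for the limit $\SA$ itself (Theorem~\ref{thm:limit}).

When $(*)$ fails, it is the moment graph model that has to be corrected. For every root datum and every coefficient ring we construct a free filtered Hopf algebroid $(\Y_n)_n$ (Theorem~\ref{thm:general}). If the labels are regular, it is the largest part of the structure algebra which carries a coproduct. For a Kac--Moody group this coproduct is induced by the multiplication (Proposition~\ref{prop:KM}). These results answer the question of \cite{LXZ}.

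We then complete the computation of virtual Chow rings for the irreducible finite non-crystallographic root systems. For $H_4$ we obtain (Theorem~\ref{thm:H4})
\[
\widehat\SA=\OO[y_5,y_6,y_{10},y_{15}]\big/\big(2y_5,\ \sqrt5\,y_6,\ 3y_{10},\ 2y_{15},\ y_5^4,\ y_6^5,\ y_{10}^3,\ y_{15}^2\big),
\]
where $\OO=\Z[\frac{1+\sqrt5}2]$, $\deg y_i=i$, the first three generators are primitive, and
\[
\De(y_{15})=y_{15}\otimes1+y_5^2\otimes y_5+1\otimes y_{15}.
\]
The types $H_3$ and $I_2(m)$ are treated in Theorem~\ref{thm:H3} and Proposition~\ref{prop:dih}. Conjectural descriptions of the rings of $H_3$ and $H_4$ with finite coefficients were proposed in \cite{LZ}, based on assumptions about foldings. Our computation is unconditional and does not use foldings.

\vspace{3mm}
\paragraph{\it Organization of the paper}
Section~\ref{sec:prelim} fixes the setting. In Section~\ref{sec:basis} we construct a basis of the structure algebra, and in Section~\ref{sec:coprod} we prove the main result. Section~\ref{sec:coeff} deals with arbitrary coefficients and Kac--Moody groups. Section~\ref{sec:inv} relates the double quotient to generalized invariants. The last two sections contain the non-crystallographic computations.

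\section{Preliminaries}\label{sec:prelim}

The proof of the main result uses only three properties of the ring $\hh_T(pt)$. We isolate them in~\ref{ss:refl} and give examples in~\ref{ss:fgr}. We then introduce divided difference elements and structure algebras, mostly in the notation of \cite{LXZ}, and the filtered version of a Hopf algebroid.

\subsection{Reflection rings}\label{ss:refl}
Let $(W,\Sigma)$ be a Coxeter system with $\Sigma$ finite, and let $\TT$ be its set of reflections. Put $W_n=\{w\mid \ell(w)\le n\}$ and $N(w)=\{t\in\TT\mid tw<w\}$. If $(s_1,\dots,s_l)$ is a reduced word for $w$, then $N(w)$ consists of the $l$ distinct reflections $s_1\cdots s_{j-1}s_js_{j-1}\cdots s_1$.

\begin{lem}\label{lem:pair}
Every pair of distinct reflections is conjugate to a pair contained in some $N(w)$.
\end{lem}
\begin{proof}
We may assume that the pair is $(s,t)$ with $s\in\Sigma$. We have $t\in N(t)$. If $s\notin N(t)$, then $N(st)=\{s\}\cup sN(t)s$ contains $s$ and $sts$.
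\end{proof}

\begin{dfn}\label{dfn:refl}
A \emph{reflection ring} is a commutative ring $S$ with an action of $W$ and non-zero-divisors (regular elements) $x_t$, $t\in\TT$, such that
\[
w(x_t)\sim x_{wtw^{-1}},\qquad f-t(f)\in x_tS,\qquad x_t+t(x_t)\in x_t^2S
\]
for all $w\in W$, $t\in\TT$, $f\in S$. Here $\sim$ means equality up to a unit of $S$. We put $p_w=\prod_{t\in N(w)}x_t$.
\end{dfn}

\subsection{Root data and formal group rings}\label{ss:fgr}
Let $(a_{ss'})$ be either a generalized Cartan matrix with Weyl group $W$ (the crystallographic case) or the matrix $(-2\cos\frac{\pi}{m_{ss'}})$. Let $\OO\subset\mathbb{R}$ be the ring generated by its entries. A \emph{root datum} is a free $\OO$-module $\La$ of finite rank, with linearly independent $\al_s\in\La$ and linear forms $\al_s^\vee$ such that $\al_s^\vee(\al_{s'})=a_{ss'}$. The group $W$ acts on $\La$. Its reflections correspond to the positive (real) roots, and these are pairwise non-proportional.

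In the crystallographic case let $F$ be a formal group law (FGL) over a commutative ring $R$, and let $S=R[[\La]]_F$ be the formal group ring (FGR) of \cite[\S2]{CPZ}. It contains elements $x_\la$ with $x_{\la+\mu}=F(x_\la,x_\mu)$, and it is the power series ring in the $x_{\la_i}$ for any basis $(\la_i)$ of $\La$. For $F=x+y-\be xy$ we also allow the uncompleted ring $R[x_{\la_i},(1-\be x_{\la_i})^{-1}]$. In the non-crystallographic case $F$ is additive, $R$ is any $\OO$-algebra and $S=Sym_R(R\otimes_\OO\La)$. The augmentation ideal $\II=(x_\la)_\la$ always satisfies $\bigcap_j\II^j=0$.

Put $x_t=x_\al$, where $\al$ is the positive root of $t$. We have $x_{-\al}\sim x_\al$ and $x_\al+x_{-\al}\in x_\al^2S$, and $t$ acts trivially modulo $x_\al$ \cite[\S3]{CPZ}. So $S$ is a reflection ring whenever the $x_\al$ are regular.

\begin{lem}\label{lem:star}
If $R$ is a domain containing $\OO$ and every root belongs to a basis of $\La$, then $S$ is a reflection ring satisfying $(*)$.
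\end{lem}
\begin{proof}
The ring $S$ is a domain, and so is $S/x_\al S$, the FGR of $\La/\OO\al$. The label of any other positive root has a non-zero linear term in this quotient.
\end{proof}

\begin{ex}
For Morava $K$-theory we have $R=\F_p[v^{\pm1}]$ and $[p](x)=vx^{p^h}$. Write a root as $\al=N\la$ with $\la$ primitive. Then $x_\al$ is a unit times a power of the prime element $x_\la$, which divides no other label. So $(*)$ holds for every crystallographic root datum. The torsion assumptions of \cite{LXZ} exclude this case when $p=2$ or $p$ divides the torsion index.
\end{ex}

\subsection{Divided difference elements}
Let $S$ be a reflection ring and $Q=S[x_t^{-1}]_{t\in\TT}$. Let $Q_W$ be the twisted group algebra, with left $Q$-basis $\{\de_w\}$ and $\de_wq=w(q)\de_w$. For $s\in\Sigma$ and $f\in S$ put
\[
X_s=\tfrac1{x_s}(1-\de_s),\qquad \partial_s(f)=\tfrac{f-s(f)}{x_s}\in S,\qquad \kappa_s=\tfrac1{x_s}+\tfrac1{s(x_s)}\in S.
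\]
Then
\begin{equation}\label{eq:rel}
X_sf=s(f)X_s+\partial_s(f),\qquad X_s^2=\kappa_sX_s,\qquad \de_s=1-x_sX_s.
\end{equation}
For a word $I$ in $\Sigma$ let $X_I$ and $\partial_I$ be the corresponding products. Let $\D_n$ be the left $S$-span of the $X_I$ with $|I|\le n$. By \eqref{eq:rel}, $\D=\bigcup_n\D_n$ is a filtered ring containing all $\de_w$. We fix a reduced word $I_w$ for each $w$. Expanding the product gives
\begin{equation}\label{eq:tri}
X_{I_w}=\sum_{v\le w}q_{w,v}\de_v,\qquad q_{w,w}\sim p_w^{-1}.
\end{equation}
In particular, the $X_{I_w}$ form a $Q$-basis of $Q_W$.

\subsection{Structure algebras and the Hecke action}
The \emph{structure algebra} is
\[
\SA=\Big\{(z_w)_w\in\prod_{w\in W}S\ \Big|\ z_{tw}-z_w\in x_tS\text{ for all }t\in\TT,\ w\in W\Big\}.
\]
We define $\SA_n$ in the same way, using only $w,tw\in W_n$. So $\SA=\varprojlim\SA_n$. These rings are $S$-bimodules via the left unit $f\mapsto(f)_w$ and the characteristic map $c(f)=(w(f))_w$.

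For a tuple $z$ put $\langle\sum q_v\de_v,z\rangle=\sum q_vz_v$. The \emph{Hecke action} of $Q_W$ on $\prod_WQ$ is $(X\bullet z)_u=\langle\de_uX,z\rangle$. It is $Q$-linear, and $f\bullet z=c(f)z$ for $f\in S$. We set
\[
\D_n^*=\Big\{z\in\prod_{w\in W_n}S\ \Big|\ \langle\D_n,z\rangle\subset S\Big\}.
\]

\subsection{Filtered Hopf algebroids}
As in \cite{LXZ}, the symbol $\hotimes$ denotes the tensor product of $S$-bimodules with $zf\hotimes z'=z\hotimes fz'$. It involves no completion.

\begin{dfn}
A \emph{filtered Hopf algebroid} over $S$ is a tower of surjections $\dots\to\mathcal A_1\to\mathcal A_0$ of commutative $S\otimes_\Z S$-algebras, with units $\eta_l,\eta_r$ and product $\nabla$, together with homomorphisms of such algebras
\[
\varepsilon\colon\mathcal A_n\to S,\qquad \De\colon\mathcal A_{m+n}\to\mathcal A_m\hotimes\mathcal A_n
\]
and ring involutions $\Upsilon$ of $\mathcal A_n$ exchanging $\eta_l$ and $\eta_r$. We require that these commute with the maps of the tower, that $\De$ is coassociative, that $(\varepsilon\hotimes\id)\De$ and $(\id\hotimes\varepsilon)\De$ are the maps of the tower, and that
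\[
\nabla(\id\otimes\Upsilon)\De=\eta_l\varepsilon,\qquad\nabla(\Upsilon\otimes\id)\De=\eta_r\varepsilon\qquad\text{as maps }\mathcal A_{2n}\to\mathcal A_n.
\]
We then call $\varprojlim\mathcal A_n$ a \emph{complete Hopf algebroid}.
\end{dfn}

If the tower stabilizes, its limit is an ordinary commutative Hopf algebroid. This is a bimonoid with a bi-antipode in the duoidal category of bimodules, as in \cite[\S6]{LXZ}.

\section{The dual basis}\label{sec:basis}

An infinite-dimensional flag variety has no class of a point, but it still has classes dual to the Bott--Samelson classes. We construct them by the method of Kostant--Kumar (compare \cite{KK86,CZZ2,CZZ3}), using the class of a point only for finite dihedral subgroups. Throughout this section $S$ is a reflection ring satisfying $(*)$.

\subsection{A basis of the Demazure algebra}

\begin{lem}\label{lem:stable}
We have $\D\bullet\SA\subset\SA$. In particular, $\langle\D,\SA\rangle\subset S$.
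\end{lem}
\begin{proof}
Let $z\in\SA$ and $z'=X_s\bullet z$, so that $z'_w=(z_w-z_{ws})/w(x_s)\in S$. If $t=wsw^{-1}$, then $z'_w-z'_{tw}=(z_w-z_{tw})w(\kappa_s)\in x_tS$. For any other $t$ we have, modulo $x_t$,
\[
w(x_s)z'_w=z_w-z_{ws}\equiv z_{tw}-z_{tws}=tw(x_s)z'_{tw}\equiv w(x_s)z'_{tw},
\]
and $(*)$ gives $z'_w\equiv z'_{tw}$. Finally, $\langle X,z\rangle=(X\bullet z)_e$.
\end{proof}

\begin{lem}\label{lem:Dbasis}
The elements $X_{I_w}$, $w\in W_n$, form a left $S$-basis of $\D_n$.
\end{lem}
\begin{proof}
Suppose first that $W$ is finite. We construct $\zeta^w\in\SA$ with $\zeta^w_w\sim p_w$ and $\zeta^w_v=0$ for all other $v$ with $\ell(v)\le\ell(w)$. For the longest element $w_0$ we take the tuple whose only non-zero coordinate is $p_{w_0}$ at $w_0$. If $ws<w$, then $X_s\bullet\zeta^w$ has the properties required of $\zeta^{ws}$, because $N(w)=N(ws)\amalg\{wsw^{-1}\}$.

Write $X\in\D_n$ as $\sum_{w\in W_n}q_wX_{I_w}$ with $q_w\in Q$. By \eqref{eq:tri}, the element $\langle X,\zeta^w\rangle\in S$ is a unit times $q_w$ plus an $S$-combination of the $q_v$ with $\ell(v)>\ell(w)$. Descending induction gives $q_w\in S$.

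Now let $W$ be arbitrary. By the finite case for dihedral parabolic subgroups and by \eqref{eq:rel}, we have $X_I\in SX_{I'}+\D_{n-1}$ whenever the words $I,I'$ of length $n$ differ by a braid move. By Tits' theorem \cite[Thm.~3.3.1]{BB05}, braid moves transform $I$ either into some $I_w$ or into a word $I'$ with two equal adjacent letters. In the second case $X_{I'}\in\D_{n-1}$. We conclude by induction on $n$.
\end{proof}

\subsection{A basis of the structure algebra}
We define $\xi^w_v\in S$ by
\begin{equation}\label{eq:xi}
\de_v=\sum_w\xi^w_vX_{I_w}.
\end{equation}
The tuples $\xi^w$ are dual to the $X_{I_w}$. By \eqref{eq:tri}, $\xi^w_v=0$ unless $w\le v$, and $\xi^w_w\sim p_w$.

\begin{prop}\label{prop:basis}
The $\xi^w$ belong to $\SA$, and those with $w\in W_n$ form a left $S$-basis of $\SA_n$. In particular, $\SA\to\SA_n$ is surjective and $\SA_n=\D_n^*$.
\end{prop}
\begin{proof}
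For $t=usu^{-1}$ with $s\in\Sigma$ we have
\begin{equation}\label{eq:edge}
x_t^{-1}(\de_v-\de_{tv})\sim\de_uX_s\de_{u^{-1}v}\in\D.
\end{equation}
Since $\langle\D,\xi^w\rangle\subset S$, this shows that $\xi^w\in\SA$. Let $z\in\SA_n$, and let $w$ have minimal length with $z_w\ne0$. Then $z_w$ is divisible by $x_t$ for each $t\in N(w)$, and hence by $p_w$, in view of $(*)$. We subtract a multiple of $\xi^w$ to kill $z_w$ and continue. So the $\xi^w$ span $\SA_n$. They are independent because the $p_w$ are regular.
\end{proof}

\section{The twisted coproduct}\label{sec:coprod}

Geometrically, the coproduct is the pull-back along the multiplication map $G\times^BG/B\to G/B$. On fixed points this map is the group law of $W$. We take this as the definition and determine when such a coproduct exists. In this section $S$ is any reflection ring.

\subsection{Comultiplicative families}
Consider the ring homomorphism
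\[
\ev\colon\SA_m\hotimes\SA_n\to\prod_{W_m\times W_n}S,\qquad \ev(z\hotimes z')_{u,v}=z_u\,u(z'_v).
\]

\begin{dfn}
A family of sub-bimodules $M_n\subset\SA_n$ is \emph{comultiplicative} if for every $z\in M_{m+n}$ the tuple $(z_{uv})_{u,v}$ lies in $\ev(M_m\hotimes M_n)$. We say that $\SA$ \emph{admits a coproduct} if its images in the $\SA_n$ form a comultiplicative family.
\end{dfn}

\begin{lem}\label{lem:max}
If $(M_n)_n$ is comultiplicative, then $M_n\subset\D_n^*$ for all $n$.
\end{lem}
\begin{proof}
This is clear for $n=0$. Let $z\in M_{n+1}$, and write $(z_{uv})=\ev(\sum_iz'_i\hotimes z''_i)$ with $z'_i\in M_n$ and $z''_i\in M_1$. The module $\D_{n+1}$ is spanned by the products $XX'$ with $X\in\D_n$ and $X'=1$ or $X'=X_s$. The elements $f_i=\langle X',z''_i\rangle$ lie in $S$, since $z''_i\in\SA_1$. By induction,
\[
\langle XX',z\rangle=\sum_i\langle X,z'_i\,c(f_i)\rangle\in S.\qedhere
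\]
\end{proof}

\subsection{The criterion}
We can now prove the main result.

\begin{thm}\label{thm:main}
For any Coxeter system of finite rank and any reflection ring $S$ the following are equivalent.
\begin{itemize}
\item[(a)] Condition $(*)$ holds.
\item[(b)] The tower $(\SA_n)_n$ is a filtered Hopf algebroid with
\[
\varepsilon(z)=z_e,\qquad \ev(\De z)_{u,v}=z_{uv},\qquad \Upsilon(z)_w=w(z_{w^{-1}}).
\]
\item[(c)] The family $(\SA_n)_n$ is comultiplicative.
\end{itemize}
In this case each $\SA_n$ is free over $S$ on either side, and
\begin{equation}\label{eq:coprod}
\De(z)=\sum_w(X_{I_w}\bullet z)\hotimes\xi^w\qquad\text{for }z\in\SA.
\end{equation}
If $W$ is finite, these conditions hold if and only if $\SA$ admits a coproduct, and then $\SA$ is an ordinary Hopf algebroid.
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b). By Proposition~\ref{prop:basis}, an element of $\SA_m\hotimes\SA_n$ has the form $\sum_wz^w\hotimes\xi^w$. If $w$ is minimal with $z^w\ne0$, its image under $\ev$ has the coordinate $z^w_u\,u(\xi^w_w)$ at $(u,w)$. Since $\xi^w_w$ is regular, $\ev$ is injective. The same argument applies to triple tensor products.

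Lift an element of $\SA_{m+n}$ to $z\in\SA$, and define $\De(z)$ by \eqref{eq:coprod} with $w$ running over $W_n$. It lies in $\SA_m\hotimes\SA_n$ by Lemma~\ref{lem:stable}. By \eqref{eq:xi},
\[
\ev(\De z)_{u,v}=\sum_wu(\xi^w_v)\langle\de_uX_{I_w},z\rangle=\langle\de_u\de_v,z\rangle=z_{uv}.
\]
As $\ev$ is injective, $\De$ is independent of the lift, commutes with the tower, and is a homomorphism of $S\otimes S$-algebras. Both iterated coproducts evaluate to $(z_{uvw})$, so $\De$ is coassociative. The counit axioms say that $z_{ev}=z_v=z_{ve}$.

For $t\in\TT$ put $t'=w^{-1}tw$. Since $w(x_{t'})\sim x_t$, we have, modulo $x_t$,
\[
\Upsilon(z)_{tw}=tw(z_{t'w^{-1}})\equiv w(z_{t'w^{-1}})\equiv w(z_{w^{-1}}).
\]
So $\Upsilon$ is a ring involution of $\SA_n$. It exchanges the two units, and hence $\SA_n$ is also free on the right. Finally, if $\De z=\sum z'\hotimes z''$, then
\[
\sum z'_u\,\Upsilon(z'')_u=z_{uu^{-1}}=z_e,\qquad \sum\Upsilon(z')_u\,z''_u=u(z_{u^{-1}u})=u(z_e).
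\]
These are the antipode axioms.

(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a). Let $x_t\mid x_{t'}f$ with $t\ne t'$. By Lemma~\ref{lem:pair} we may assume that $t,t'\in N(w)$. Put $n=\ell(w)$. The element $fp_w/x_t$ is divisible by the label of each reflection in $N(w)$. So the tuple $z$ with this coordinate at $w$ and zeros elsewhere lies in $\SA_n$. By \eqref{eq:tri} and Lemma~\ref{lem:max}, $f/x_t\sim\langle X_{I_w},z\rangle\in S$.

If $W$ is finite, we may take $w=w_0$. Then $z\in\SA$, and the argument only needs that $\SA$ admits a coproduct.
\end{proof}

\begin{ex}
Suppose that $W$ is finite and acts faithfully on a domain $S$. Then any homomorphism of $S\otimes S$-algebras $\De\colon\SA\to\SA\hotimes\SA$ satisfies $\ev(\De z)_{u,v}=z_{uv}$. Indeed, the left side defines an $S$-algebra map $\SA\to S$. This map is a coordinate projection, because $Q\otimes_S\SA=\prod_WQ$, and it sends $c(f)$ to $uv(f)$.

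Now take $Sp_{2n}$, $n\ge2$, with the additive FGL over $\Z$. The long roots $2e_1$ and $2e_2$ violate $(*)$. So the $S\otimes S$-algebra $\SA$ has no Hopf algebroid structure at all, although the torsion index is $1$.
\end{ex}

\section{Arbitrary coefficients and Kac--Moody groups}\label{sec:coeff}

Condition $(*)$ fails in other basic situations as well. For instance, it fails for the additive FGL modulo $p$ whenever $W$ is infinite, since there are only finitely many labels. We construct a Hopf algebroid in all cases by first enlarging the maximal torus by the adjoint torus. In this section $S$ is the FGR of a root datum, and the labels need not be regular.

\subsection{Base change}
Consider the root datum
\[
\tilde\La=\La\oplus\bigoplus_{s\in\Sigma}\OO e_s,\qquad\tilde\al_s=\al_s+e_s,
\]
where the coroots are extended by zero. Each of its roots belongs to a basis. Let $\tilde S$ be the FGR of $\tilde\La$ over the universal coefficient ring. This is the Lazard ring, $\Z[\be]$ or $\OO$ in the completed, uncompleted and non-crystallographic cases respectively. By Lemma~\ref{lem:star} and Theorem~\ref{thm:main}, its structure algebras $\tilde\SA_n$ form a filtered Hopf algebroid.

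Let $S'$ be the FGR of $\tilde\La$ over $R$. Its labels are regular, so the $\partial_s$ act on $S'$. They commute with multiplication by the invariant elements $x_{e_s}$, and hence descend to $S=S'/(x_{e_s})_s$. They are $R$-linear and $\II$-adically continuous, and they commute with the natural map $\varphi\colon\tilde S\to S$. We set
\[
\Y_n=S\otimes_{\tilde S}\tilde\SA_n,\qquad c(f)=\sum_{w\in W_n}\partial_{I_w}(f)\otimes\xi^w\quad(f\in S).
\]

\begin{thm}\label{thm:general}
For every root datum and every FGR $S$, the tower $(\Y_n)_n$ is a filtered Hopf algebroid over $S$ with right unit $c$. Each $\Y_n$ is free of rank $|W_n|$ on either side.

If the labels are regular, then $\Y_n=\D_n^*\subset\SA_n$, and $(\Y_n)_n$ is the largest comultiplicative family. It coincides with $(\SA_n)_n$ if and only if $(*)$ holds.
\end{thm}
\begin{proof}
Over $\tilde S$ we have $\langle X_I,c(f)\rangle=\partial_I(f)$. So $c(\varphi f)=1\otimes c(f)$ for $f\in\tilde S$. The $R$-span of $\varphi(\tilde S)$ is dense in $S$. Hence an identity between $R$-multilinear continuous maps from $S$ to a finite free $S$-module may be checked on $\varphi(\tilde S)$. This shows that $c$ is a ring homomorphism, and therefore
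\[
\Y_m\hotimes\Y_n=S\otimes_{\tilde S}(\tilde\SA_m\hotimes\tilde\SA_n).
\]
We extend $\De$ and $\varepsilon$ by left linearity and put $\Upsilon(f\otimes z)=c(f)(1\otimes\Upsilon z)$. The same density argument gives
\[
\varepsilon c(f)=f,\qquad\De c(f)=1\hotimes c(f),\qquad\Upsilon c(f)=f.
\]
Each remaining axiom equates two ring homomorphisms on some $\Y_n$. They agree on $S$ by these formulas and on $\tilde\SA_n$ by Theorem~\ref{thm:main}. Freeness is clear on the left, and follows on the right by applying $\Upsilon$.

If the labels are regular, $\varphi$ extends to the localized twisted group algebras. So Lemma~\ref{lem:Dbasis} over $\tilde S$ implies its conclusion over $S$, and the tuples $\varphi(\xi^w)\in\SA$ give the dual basis of $\D_n^*$. Thus $\Y_n\to\SA_n$ is an injective map of bimodules with image $\D_n^*$, and $\ev(\De z)_{u,v}=z_{uv}$ holds on $\Y_{m+n}$ by linearity. The rest follows from Lemma~\ref{lem:max} and Theorem~\ref{thm:main}.
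\end{proof}

We keep the notation $\xi^w$ for the basis of $\Y_n$.

\subsection{Passing to the limit}
The sections used to prove (c)$\Rightarrow$(a) in Theorem~\ref{thm:main} need not extend to an infinite $W$. We now show that the obstruction survives in the limit.

\begin{thm}\label{thm:limit}
Let $R$ be Noetherian and let the labels be regular. Then $\SA$ admits a coproduct if and only if $(*)$ holds, and in that case $\SA$ is a complete Hopf algebroid.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:main} we may assume that $W$ is infinite and that $(*)$ fails. By Lemma~\ref{lem:max} it suffices to find $z\in\SA$ with $\langle\D,z\rangle\not\subset S$.

There are positive roots $\al\ne\al'$ and an associated prime $P$ of $S/x_\al S$ containing $x_{\al'}$. Put $\pp=P\cap R$, $\bar R=R/\pp$ and $\bar S=S/\pp S$. The ring $\bar S$ is the FGR over $\bar R$, so it is a domain. Since $S$ is flat over $R$, we have \cite[\S23]{Ma86}
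\[
1=\operatorname{depth}S_P=\operatorname{depth}R_\pp+\operatorname{depth}\bar S_P.
\]

\emph{Case 1: $P=\pp S$.} As $P$ is associated to $S/x_\al S$, there is $\theta\in x_\al^{-1}S$ with $\theta\notin S$ and $\theta P\subset S$. The set $\TT_0=\{t\mid x_t\in P\}$ is stable under conjugation. So $\ell_0(v)=|N(v)\cap\TT_0|$ is the number of letters from $\TT_0$ in any reduced word for $v$. By Lemma~\ref{lem:pair} there is $w$ with $\ell_0(w)\ge2$.

Let $I$ be a word with at most one letter from $\TT_0$. Then $X_I$ involves only $\de_v$ with $\ell_0(v)\le1$. For these we have $w\not\le v$, so $\langle X_I,\xi^w\rangle=0$. For $s\in\Sigma\cap\TT_0$ we have $\de_s\equiv1$ modulo the two-sided ideal $\pp\D$. By \eqref{eq:rel}, all elements $\de_v$ and $\de_uX_s\de_v$ with $s\in\Sigma$ are therefore $S$-combinations of such $X_I$ modulo $\pp\D$. So they pair with $\xi^w$ into $P$. By \eqref{eq:edge} we get $z=\theta\xi^w\in\SA$, while $\langle X_{I_w},z\rangle=\theta\notin S$.

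\emph{Case 2: $P\ne\pp S$.} Then $\bar S_P$ has depth $1$ and $R_\pp$ has depth $0$. So $\pp$ is the annihilator of some $r\in R$. We claim that the labels take finitely many values in $\bar S$.

In the non-crystallographic case $\bar R$ has positive characteristic. Otherwise $\OO\subset\bar R$, and the independent linear forms $\al,\al'$ would be a regular sequence in $\bar S_P$. The claim follows, since $\La/N\La$ is finite for each integer $N>0$.

In the crystallographic case choose a basis $(\la_i)$ and $N>0$ with $N\la_1,N\la_2\in\Z\al+\Z\al'$. Then $P$ contains $[N](x_{\la_1})$ and $[N](x_{\la_2})$. Suppose that $[N]\ne0$ over $\bar R$. Since the depth is $1$, the prime $P$ is associated to $\bar S/([N](x_{\la_1}))$. This is a power series ring, or a localized polynomial ring, in $x_{\la_2},x_{\la_3},\dots$ over a Noetherian ring, and its associated primes are extended from that ring. So $P$ contains all coefficients of $[N]$, contradicting $P\cap R=\pp$. Thus $[N]=0$ over $\bar R$, which gives the claim.

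Let $g$ be a product of labels representing all these values. Then $rg\ne0$, and $rg$ is divisible by every label. So for each $w$ the tuple $z$ with $rg$ at $w$ and zeros elsewhere lies in $\SA$. We have $\langle X_{I_w},z\rangle\sim rg/p_w$. Since $p_w\in\II^{\ell(w)}$, this is not in $S$ when $\ell(w)$ is large.
\end{proof}

For non-Noetherian $R$ and infinite $W$ we have proved the necessity of $(*)$ only for the tower.

\subsection{The double quotient}
The structure maps descend along $S\to R$ to the double quotients $\hY_n=\Y_n/(\II\Y_n+\Y_n\II)$, on which the two units coincide. We obtain:

\begin{cor}
For every root datum and every FGR, $(\hY_n)_n$ is a filtered Hopf algebra over $R$. If $W$ is finite, its limit $\hY$ is a Hopf algebra.
\end{cor}

In the additive case no completion is needed. Indeed, $X_I$ is homogeneous of degree $-|I|$. So Lemma~\ref{lem:Dbasis} over $\tilde S$ shows that $X_I=0$ if $I$ is not reduced and, on comparing leading coefficients, that $X_I=X_{I_w}$ if $I$ is a reduced word for $w$. The class $\xi^w$ has degree $\ell(w)$, and all structure maps preserve degrees. Hence $\bigoplus_wS\xi^w$ is an ordinary graded Hopf algebroid for every $W$ and $R$. Formula \eqref{eq:coprod} takes the form known for Lie and Kac--Moody groups (see \cite{Ki98,LXZ}):
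\begin{equation}\label{eq:addcop}
\De(\xi^w)=\sum_{uv=w,\ \ell(u)+\ell(v)=\ell(w)}\xi^u\hotimes\xi^v.
\end{equation}

\subsection{Kac--Moody groups}
Let $K$ be the unitary form of the complex Kac--Moody group of a crystallographic root datum, with maximal torus $T$. Let $K_n\subset K$ be the preimage of the union of the Schubert cells of $K/T$ indexed by $W_n$ \cite[Ch.~7]{Ku02}. Then $K_mK_n\subset K_{m+n}$. Let $E$ be a complex oriented cohomology theory with even coefficients, and let $E_T^*$ be the associated Borel theory. The ring $S=E^*(BT)$ is the graded version of the FGR. Lemma~\ref{lem:star} and Theorem~\ref{thm:general} hold for it with the same proofs.

\begin{prop}\label{prop:KM}
We have $E_T^*(K_n/T)\simeq\Y_n$, and $\De$ is the pull-back along the multiplication $K_m\times^TK_n/T\to K_{m+n}/T$. In particular, the pull-back maps $\hY_n\to E^*(K_n)$ are compatible with the multiplication of $K$.
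\end{prop}
\begin{proof}
The semi-direct product of $K$ with the adjoint torus has the same flag variety, and its maximal torus $\tilde T$ has character lattice $\tilde\La$. We first treat this group and $E=MU$, following \cite{HHH}.

The cell of $w$ is a representation of $\tilde T$ with Euler class $\sim p_w$. The Thom classes therefore give a basis $\{\theta^w\}$ of $MU^*_{\tilde T}(K_n/T)$, where $\theta^w$ restricts to $p_w$ at $w$ and to zero at the other fixed points of length at most $\ell(w)$. So restriction to fixed points is injective. Its image lies in $\tilde\SA_n$, because $w$ and $tw$ are joined by an invariant sphere whose weight is the root of $t$. The image is all of $\tilde\SA_n$ by the argument of Proposition~\ref{prop:basis}.

By the Leray--Hirsch theorem, the cohomology of $K_m\times^TK_n/T$ is $\tilde\SA_m\hotimes\tilde\SA_n$, and restriction to its fixed points is $\ev$. The multiplication sends the fixed point $(u,v)$ to $uv$, so it induces $\De$. The general case follows by naturality, as the $\theta^w$ map to a basis of $E_T^*(K_n/T)$.
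\end{proof}

\section{Generalized invariants}\label{sec:inv}

For an algebraic group, Kac \cite{Ka85} related the Chow ring modulo $p$ to the kernel of the characteristic map; see also \cite{KP85}. The Hopf algebroid allows us to repeat his argument when there is no group. From now on $W$ is finite, with degrees $d_1,\dots,d_n$, the lattice $\La$ lies between the root lattice $\La_r$ and the weight lattice $\La_w$, and $S=Sym_R(R\otimes\La)$.

\subsection{The augmented algebra}
Let $\Y=\varprojlim\Y_n$ and $\bY=\Y/\II\Y$. We indicate $R$ by a subscript when needed; both $\bY$ and $\hY$ commute with change of $R$. The graded ring $\bY$ is $R$-free on the $\xi^w$. It does not depend on $\La$, since the coordinates of $\xi^w$ are polynomials in the roots. The ring $\hY$ is its quotient by the elements $c(\la)=\sum_s\al_s^\vee(\la)\xi^s$, $\la\in\La$.

The Hecke action descends to $\bY$, and we denote the actions of $X_s$ and $\de_w$ by $\partial_s$ and $w$. They commute with $c$, and
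\[
s(z)=z-c(\al_s)\partial_sz,\qquad\partial_s(zz')=\partial_s(z)z'+s(z)\partial_s(z').
\]
In particular, $W$ acts trivially on $\hY$. We have $\partial_s\xi^w=\xi^{ws}$ if $ws<w$, and $\partial_s\xi^w=0$ otherwise. So an element of positive degree which is killed by all $\partial_s$ is zero. The coproduct induces a coaction $\psi\colon\bY\to\hY\otimes_R\bY$. It is a ring homomorphism with $\psi c(f)=1\otimes c(f)$ and $\psi\partial_s=(\id\otimes\partial_s)\psi$.

We use the Hopf--Borel theorem \cite[\S7]{MM65} in the following form. A finite-dimensional connected graded commutative Hopf algebra over a perfect field of characteristic $p$ is, as an algebra, a tensor product of truncated polynomial algebras whose heights are powers of $p$. In characteristic zero it is trivial. In particular, $c\colon S\to\bY$ is surjective over a field of characteristic zero. Hence, if $-1\in W$, this element acts on $\bY^{\,j}$ by $(-1)^j$, and
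\begin{equation}\label{eq:odd}
2\,\hY^j=0\quad\text{for odd }j.
\end{equation}

\subsection{The kernel of the characteristic map}
Let $R=k$ be a finite field of characteristic $p$. Put $J=\ker(c\colon S\to\bY)$ and $A=S/J\subset\bY$. By the formula for $c$, the ideal $J$ is the largest proper homogeneous ideal stable under all $\partial_s$.

\begin{lem}\label{lem:kac}
{\rm(i)} There is an isomorphism $\bY\simeq\hY\otimes_kA$ of graded $A$-modules and $\hY$-comodules which is the identity modulo $A^{>0}$.

{\rm(ii)} The ideal $J$ is generated by a regular sequence. Its degrees $e_1,\dots,e_n$ can be ordered so that each $d_i/e_i$ lies in $\{1,p,p^2,\dots\}$. The Poincar\'e polynomial of $\hY$ is $\prod_i(1-t^{d_i})/(1-t^{e_i})$.
\end{lem}
\begin{proof}
(i) Homogeneous lifts $b_i$ of a basis $\hat b_i$ of $\hY$ generate $\bY$ over $A$. Suppose that $\sum b_ia_i=0$ is a non-trivial relation, and let $j$ be the largest degree of a $b_i$ with $a_i\ne0$. The component of $\psi(\sum b_ia_i)$ in $\hY^j\otimes\bY$ is $\sum_{\deg b_i=j}\hat b_i\otimes a_i\ne0$, a contradiction. So $\bY$ is free over $A$. For a graded $A$-linear retraction $r\colon\bY\to A$, the map $(\id\otimes r)\psi$ is the required isomorphism.

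(ii) Let $f_1,f_2,\dots$ be minimal homogeneous generators of $J$, ordered by degree, and put $J_i=(f_1,\dots,f_i)+J^2$. Since $\partial_sf_i\in J_{i-1}$, the $J_i$ are stable under all $\partial_s$, and so is the annihilator of $f_i$ in $J_i/J_{i-1}$. This annihilator is proper and contains $J$, so it equals $J$. Hence $J/J^2$ is free over $A$. An ideal of a regular local ring with this property is generated by a regular sequence \cite[Thm.~19.9]{Ma86}. The sequence has $n$ terms because $A$ is finite-dimensional. The Poincar\'e polynomial now follows from (i) and from $\sum_wt^{\ell(w)}=\prod_i(1-t^{d_i})/(1-t)$.

By the Hopf--Borel theorem it also equals $\prod_j(1-t^{b_j})/(1-t^{a_j})$, where each $b_j/a_j>1$ is a power of $p$. So the multisets $\{e_i\}\cup\{b_j\}$ and $\{d_i\}\cup\{a_j\}$ coincide. Fix a matching between them. Start from $e_i$ and pass to its partner; whenever the partner is some $a_j$, continue from $b_j$. These chains end at distinct members of $\{d_i\}$, which gives the ordering.
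\end{proof}

\section{The icosahedral case}

Let $\OO=\Z[\frac{1+\sqrt5}2]$. The root system $H_4$ has degrees $2,12,20,30$ and $\La_r=\La_w$. The root system $H_3$ has degrees $2,6,10$ and $\La_w/\La_r\simeq\OO/2$. Lemma~\ref{lem:star} applies to them over $\OO$, so $\widehat\SA=\hY_\OO$. We compute this Hopf algebra one prime at a time, by reducing questions about generalized invariants to questions about binary forms.

\subsection{Icosians}
We use the following standard facts (see \cite[\S2.13]{Hu90}, \cite{MP93}, \cite{Vo21}). The coroots of $H_4$ form the binary icosahedral group $\Gamma$ of unit quaternions. Their $\OO$-span is a maximal order in the quaternion algebra over $\mathbb{Q}(\sqrt5)$ which is ramified only at the real places. The group $W$ consists of the maps $v\mapsto gvg'$ and $v\mapsto g\bar vg'$ with $g,g'\in\Gamma$.

By Lemma~\ref{lem:kac}, only the primes $\pp=(\varpi)$ with $\varpi=2,3,\sqrt5$ contribute to $\hY$. The residue field $k$ has $q=4,9,5$ elements respectively, and we put $d=q+1$. Let $\oo$ be the completion of $\OO$ at $\pp$. Over $\oo$ the order becomes $M_2(\oo)$. So $S_\oo$ is the ring of polynomial functions on $2\times2$ matrices, $\bar v$ is the adjugate of $v$, and $\Gamma\subset SL_2(\oo)$ spans $M_2(\oo)$. We put
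\[
f_2(v)=\det v,\qquad f_d(v)=\operatorname{tr}(\bar v\,v^{[q]}),
\]
where $v^{[q]}$ is obtained by raising all entries to the power $q$. Since $W$ acts on $M_2(k)$ by $k$-linear isometries of $f_2$, both polynomials are invariant modulo $\pp$. So they lie in $J$.

Substitute $v=ab^t$, where $a,b$ are column vectors. This identifies $S_k/(f_2)$ with the ring spanned by the forms of bidegrees $(j,j)$ in $(a,b)$. The roots become non-degenerate bilinear forms, and already over $\oo$ we have
\[
f_d(ab^t)=L(a)L(b),\qquad L(a)=a_1a_2^q-a_1^qa_2.
\]
Over $k$ the form $L$ has simple zeros at the points of $\PP^1(k)$ and no other zeros.

\begin{lem}\label{lem:deg}
For $p=2,3,5$ the generators of $J$ have degrees $(2,5,12,15)$, $(2,10,12,20)$ and $(2,6,12,20)$ respectively.

For $p=2$ let $v_0=a_0b_0^t$, where $0\ne a_0\in k^2$ and $[b_0]\in\PP^1(\F_{16})\setminus\PP^1(\F_4)$. Then the first three generators vanish at $v_0$, and the last one does not.
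\end{lem}
\begin{proof}
There are no linear forms in $J$, since the coroots span $M_2(k)$. Let $h\in J\setminus(f_2)$ be homogeneous of least degree. Then $\partial_sh\in(f_2)$, so $h$ is invariant modulo $f_2$. For general $b\in\bar k^2$ the binary form $a\mapsto h(ab^t)$ is non-zero and $\Gamma$-invariant. The group $\Gamma/\{\pm1\}$ is the alternating group on five letters. It has no fixed point on $\PP^1(\bar k)$, because $\Gamma$ spans $M_2(k)$, so its orbits have at least five points. As $f_d\notin(f_2)$, we get $5\le\deg h\le d$.

By Lemma~\ref{lem:kac}(ii) this settles $p=3$ and $p=5$. For $p=2$ it shows that the generators are $f_2$, $f_5$, an element $h'$ of degree $6$ or $12$, and an element of degree $15$ or $30$.

For $p=2$ the group $\Gamma$ maps onto $SL_2(\F_4)$. Its orbits on $\PP^1(\bar k)$ are $\PP^1(\F_4)$, the $12$ other points of $\PP^1(\F_{16})$, and orbits of size $60$. The element $h'$ is invariant modulo $(f_2,f_5)$. So for $a\in k^2$ the form $b\mapsto h'(ab^t)$ is invariant. If the degree were $6$, this form would vanish. Then $h'(ab^t)$ would be divisible by $L(a)$, and symmetrically by $L(b)$, so $h'\in(f_2,f_5)$. Hence $h'=f_{12}$ has degree $12$, and the sizes of the orbits show that $f_{12}(v_0)=0$.

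The form $G(a)=a_1^{15}+a_1^{12}a_2^3+a_2^{15}$ equals $1$ on $k^2\setminus\{0\}$. Choose $f_{15}\in S_k$ with
\[
f_{15}(ab^t)=G(a)L(b)^3+L(a)^3G(b).
\]
Each element of $W$ acts on $(a,b)$ by a pair of matrices from $SL_2(k)$, possibly followed by the exchange of $a$ and $b$. So $f_{15}-s(f_{15})$ vanishes at $ab^t$ whenever $a$ or $b$ lies in $k^2$, and is therefore divisible by $L(a)L(b)$. The root $\al_s$ is coprime to this product, so $\partial_sf_{15}\in(f_2,f_5)$ and $f_{15}\in J$. Since $f_{15}(v_0)=L(b_0)^3\ne0$, it is the fourth generator.
\end{proof}

Thus the Poincar\'e polynomial of $\hY_k$ is $(1-t^{30})/(1-t^d)$ for $p=3,5$, and it is $(1+t^5+t^{10}+t^{15})(1+t^{15})$ for $p=2$.

\subsection{The first generator}
Since $\partial_sf_d\in\varpi S_\oo$, we may put $y=c(f_d)/\varpi\in\bY_\oo$. Then
\[
\partial_sy\in c(S_\oo),\qquad w(y)-y=c(h_w),\quad\text{where }h_w=(w(f_d)-f_d)/\varpi.
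\]

\begin{lem}\label{lem:y}
The image of $y$ in $\hY_k$ is non-zero. For $p=2$ so is the image of $y^2$.
\end{lem}
\begin{proof}
Take $g\in\Gamma$ of order $4,3,5$ for $p=2,3,5$ respectively. Then $\det(g-1)=2-\operatorname{tr}g$ generates $\pp$, so $g$ is unipotent modulo $\pp$. We choose the identification with $M_2(\oo)$ from the start so that $g$ fixes $e_1=(1,0)^t$ modulo $\pp$. The diagonal entries of $g-1$ then lie in $\pp$, and its lower left entry is $\varpi\ga$. Here $\ga$ is a unit, because $\det(g-1)\notin\pp^2$.

Let $w$ be left multiplication by $g^{-1}$. Modulo $\pp$ we have
\[
h_w(e_1b^t)=\varpi^{-1}L(ge_1)L(b)\equiv-\ga L(b).
\]
So there is a $\bar k$-point $v=e_1b^t$, fixed by $w$, with $h_w(v)\ne0$. In degrees at most $10$ the ideal $J$ is generated by $f_2$ and $f_d$, which vanish at $v$.

We now work in $\bY_k$ and use Lemma~\ref{lem:kac}(i). If $y$ maps to zero, then $y=c(f)$ for some $f\in S_k$. So $h_w-(w(f)-f)\in J$, and evaluation at $v$ gives a contradiction.

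Let $p=2$, and suppose that $y^2$ maps to zero. Then $y^2=ay+c(f)$ with $a\in A^5$. We have $\partial_s(y^2)=c(\al_s)(\partial_sy)^2\in A$. As $1$ and $y$ are independent over $A$, this gives $\partial_sa=0$ for all $s$, so $a=0$. Hence $h_w^2-(w(f)-f)\in J$, and we obtain the same contradiction.
\end{proof}

The image of $y$ is primitive for degree reasons. For $p=3,5$ its powers below $p$ are therefore non-zero, and $\hY_k=k[y]/(y^p)$. For $p=2$ the element $y^3$ has reduced coproduct $y^2\otimes y+y\otimes y^2\ne0$.

\subsection{The second generator at the prime $2$}
The following lemma derives the failure of cocommutativity from a quaternion subgroup of $\Gamma$.

\begin{lem}\label{lem:prim}
For $p=2$ there is no non-zero primitive element of degree $15$ in $\hY_k$.
\end{lem}
\begin{proof}
Let $B\subset\bY_\oo$ be the subring generated by $c(S_\oo)$ and $y$. It is $W$-stable and has finite index. By Lemma~\ref{lem:y} and Nakayama's lemma it coincides with $\bY_\oo$ in degrees below $15$. Put $A'=S_k/(f_2,f_5,f_{12})$. We obtain a surjection $A'[Y]\to B/2B$, $Y\mapsto y$. In degree $15$ both sides have dimension $\dim A^{15}+\dim A^{10}+\dim A^5+2$, so it is bijective there. Since $1,y,y^2,y^3$ are independent over $A$, the kernel of $B^{15}/2B^{15}\to\bY_k$ is spanned by $f_{15}\in A'$.

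Suppose that $\hat z\ne0$ is primitive of degree $15$. By Lemma~\ref{lem:kac}(i) it lifts to $z\in\bY_\oo$ with $\psi(z)=\hat z\otimes1+1\otimes z$ modulo $2$. Then $\partial_sz$ is coinvariant modulo $2$, so its reduction lies in $A$. As it has degree $14$, we get $\partial_sz\in c(S_\oo)+2B$. This subring is $W$-stable. It therefore contains $w(z)-z$, first for simple reflections and then for all $w\in W$. The classes of $w(z)-z$ modulo $2B$ form a cocycle $\ga_w$ with values in $A'$.

By Lemma~\ref{lem:deg}, elements of $A'$ can be evaluated at $v_0$. The map $w\mapsto\ga_w(v_0)$ is a homomorphism from the stabilizer of $v_0$ to $(\bar k,+)$. This stabilizer contains the left multiplications by a Sylow $2$-subgroup of $\Gamma$. That subgroup is a quaternion group, in which $-1$ is a commutator. So $\ga_{-1}(v_0)=0$.

On the other hand, $z\notin B$, because $y^3$ is not primitive. So $\ga_{-1}$, the class of $-2z$, is a non-zero element of the kernel of $B^{15}/2B^{15}\to\bY_k$. It is thus a non-zero multiple of $f_{15}$, which contradicts $f_{15}(v_0)\ne0$.
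\end{proof}

\begin{thm}\label{thm:H4}
For the root system $H_4$ we have
\[
\widehat\SA=\OO[y_5,y_6,y_{10},y_{15}]\big/\big(2y_5,\ \sqrt5\,y_6,\ 3y_{10},\ 2y_{15},\ y_5^4,\ y_6^5,\ y_{10}^3,\ y_{15}^2\big).
\]
The elements $y_5,y_6,y_{10}$ are primitive, and $\De(y_{15})=y_{15}\otimes1+y_5^2\otimes y_5+1\otimes y_{15}$.
\end{thm}
\begin{proof}
At each of the three primes let $y_d$ be the image of $y$. Let $p=2$. By Lemma~\ref{lem:prim}, the reduced coproduct maps the plane $\hY_k^{15}$ isomorphically onto the span of $y_5^2\otimes y_5$ and $y_5\otimes y_5^2$. This gives an indecomposable $y_{15}$ with the stated coproduct. Since $y_5^2\ne0$ and $\dim\hY_k=8$, the Hopf--Borel theorem shows that the generators of degrees $5$ and $15$ have heights $4$ and $2$. Then every element of degree $15$ has square zero, and $\hY_k=k[y_5,y_{15}]/(y_5^4,y_{15}^2)$.

For each $p$ the algebra $\hY_\oo$ is generated by lifts of the generators of $\hY_k$. We have $\varpi y_d=0$ by construction, and $2y_{15}=0$ by \eqref{eq:odd}. So $\hY_\oo=\hY_k$ in positive degrees. The part of $\hY_\OO$ of positive degree is a finite module, and is the direct sum of these primary components.
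\end{proof}

\begin{rem}
After dividing the degrees by $5$, the Hopf algebra $\widehat\SA\otimes\F_4$ is the dual of the subalgebra of the Steenrod algebra generated by $Sq^1$ and $Sq^2$, with scalars extended to $\F_4$.
\end{rem}

\subsection{The root system $H_3$}

\begin{thm}\label{thm:H3}
For the root system $H_3$ we have
\[
\widehat\SA=\begin{cases}\OO[y_5]/(2y_5,\ y_5^2)&\text{if }\La=\La_w,\\
\OO[y_1,y_5]/(2y_1,\ 2y_5,\ y_1^2,\ y_5^2)&\text{if }\La=\La_r,\end{cases}
\]
and the generators are primitive.
\end{thm}
\begin{proof}
Let $\La=\La_w$. Restriction to a standard parabolic subgroup sends $\xi^w$ to $\xi^w$ if $w$ lies in the subgroup, and to zero otherwise. So $\hY$ is a quotient of the algebra of $H_4$, and it vanishes in degrees $1,\dots,4$. By Lemma~\ref{lem:kac}(ii), $e_i<d_i$ is then possible only for $p=2$, $d_i=10$ and $e_i=5$.

This case does occur. The coroot lattice of $H_3$ consists of the icosians of trace zero. Modulo $2$, the restrictions of $f_2$ and $f_5$ to it are non-zero invariants. At the matrix $ab^t$ with $b=(a_2,a_1)^t$, which has trace zero, they take the values $0$ and $L(a)^2$. So $f_5\in J\setminus(f_2)$, and $\hY_k=k[y_5]/(y_5^2)$.

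Let $\La=\La_r$. Only the prime $2$ is affected. Here $\hY_k^1$ is spanned by one element $y_1$, and $\hY_k/(y_1)=k[y_5]/(y_5^2)$. By Lemma~\ref{lem:kac}(ii), the Poincar\'e polynomial is a product of some of $1+t$, $1+t^3$ and $1+t^5$. So $y_1^2=0$, and $1,y_1,y_5,y_1y_5$ is a basis. In both cases the integral statement follows from \eqref{eq:odd}, and the generators are primitive for degree reasons.
\end{proof}

\section{The dihedral case}

We finally consider $I_2(m)$ for every $m\ge3$ and every lattice. The answer involves quantum divided powers, as it does for Kac--Moody groups of rank two \cite{Ki98}. Put $[j]=\sin\frac{j\pi}m/\sin\frac\pi m$, so that $\OO$ is generated by $[2]$, and let $\omega_1,\omega_2$ be the fundamental weights.

The Cartan determinant $4\sin^2\frac\pi m$ is a unit unless $m$ is a power of a prime $p$. In that case $\varpi=2+[2]$ generates the unique prime of $\OO$ above $p$, and $\OO/\varpi=\F_p$. For odd $p$ the determinant generates $(\varpi)$, and $\La_r=\OO(\omega_1+\omega_2)+\varpi\La_w$. For $p=2$ we have $([2])=(\varpi)$ and $\La_r=\varpi\La_w$. So, up to exchanging the two indices, the table below lists all lattices.

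For $0<j<m$ let $a_j$ and $b_j$ be the classes $\xi^w$ of the elements of length $j$ ending in $s_1$ and $s_2$ respectively, and let $a_0=b_0=1$. The Chevalley formula \cite[Ch.~IV]{Hi82} gives, in $\bY$,
\[
a_1a_{j-1}=[j]a_j,\qquad b_1a_{j-1}=[j-1]a_j+b_j,\qquad a_1a_{m-1}=0,\qquad b_1a_{m-1}=\xi^{w_0},
\]
and the same with $a$ and $b$ exchanged. These formulas determine the product. In particular, $a_ia_j=\frac{[i+j]!}{[i]![j]!}a_{i+j}$ for $i+j<m$. By \eqref{eq:addcop}, the coproduct on $\hY$ is given by
\[
\De(a_j)=\sum_{i\text{ even}}a_{j-i}\otimes a_i+\sum_{i\text{ odd}}b_{j-i}\otimes a_i
\]
and the symmetric formula. It remains to find the additive relations. Put $b'_j=b_j+[j-1]a_j$.

\begin{prop}\label{prop:dih}
For $0<j<m$ the component $\hY_\OO^j$ is as follows.
\[
\begin{array}{l|l|l|l}
m&\La&\hY^j_\OO&\text{relation}\\\hline
\text{any}&\La_w&\OO/([j])\cdot a_j&b'_j=0\\
p^r&\OO(\omega_1+\omega_2)+\varpi\La_w&\OO/(\varpi[j])\cdot a_j&b'_j=-[j]a_j\\
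2^r&\OO\omega_2+\varpi\La_w&\OO/(\varpi[j],[j-1][j])\cdot a_j&b'_j=0\\
2^r&\varpi\La_w&\OO/(\varpi[j])\cdot a_j\oplus\F_2\cdot b'_j&
\end{array}
\]
The component of degree $m$ is $\F_2$ in the last case and zero in the others.
\end{prop}
\begin{proof}
The elements $a_j,b'_j$ form a basis of $\bY^{\,j}$. Put $u=[j]a_j$. Using $[j-1]^2-1=[j][j-2]$, we find that multiplication by $c(\omega_1)=a_1$ sends the pair $(a_{j-1},b_{j-1})$ to $(u,\ [j-1]b'_j-[j-2]u)$. Multiplication by $c(\omega_2)=b_1$ sends it to $(b'_j,\ [j]b'_j-[j-1]u)$.

So $\La_w$ gives the relations $u$ and $b'_j$, while $\varpi\La_w$ gives $\varpi u$ and $\varpi b'_j$. The weight $\omega_2$ adds $b'_j$ and $[j-1]u$. The weight $\omega_1+\omega_2$ adds $u+b'_j$ and $([j]+2[j-1]+[j-2])u=\varpi[j-1]u$. In degree $m$ the relations are the multiples of $\xi^{w_0}$ by the coordinates of the elements of $\La$.
\end{proof}

For $m=p$ an odd prime all $[j]$ with $0<j<p$ are units, and the second row recovers the computation of \cite[\S7]{LXZ}. By Lemma~\ref{lem:star} we have $\hY_\OO=\widehat\SA$ whenever $m$ is not a power of $2$.

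\end{document}
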